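\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\cO}{\mathcal O}

\title{Shifted sums and intervals of pure $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`a, Stokes, and Zanello conjectured a criterion for the shifted sum of two pure $O$-sequences to be pure, as an inductive route to Stanley's conjecture on matroid $h$-vectors, and proved it in socle degree at most three. We show that it is false in every socle degree at least four. From socle degree five on, it fails even when both summands are $h$-vectors of graphic matroids. We also show that the Interval Conjecture for pure $O$-sequences fails in socle degree four, the least possible degree, and we disprove a conjecture of Heaton and Samper on shellings. Stanley's conjecture itself is not settled here.
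\end{abstract}
\maketitle

\section{Introduction}

This article examines three statements that have been proposed as tools for proving Stanley's conjecture on the $h$-vectors of matroids. Our main result determines exactly the socle degrees in which the shifted sum conjecture of H\`a, Stokes, and Zanello holds.

\subsection{Pure order ideals and matroids}
An \emph{order ideal} is a finite nonempty set $\cO$ of monomials that is closed under taking divisors. It is \emph{pure of socle degree $e$} if all of its maximal monomials have degree $e$. In that case the sequence $(h_0,\dots,h_e)$, where $h_i$ counts the monomials of degree $i$ in $\cO$, is a \emph{pure $O$-sequence}. The memoir \cite{BMMNZ} develops the basic theory.

Stanley conjectured that the $h$-vector of the independence complex of a matroid $M$ is a pure $O$-sequence \cite{Sta77}. If an element $a$ is neither a loop nor a coloop, then
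\[
h_i(M)=h_i(M\setminus a)+h_{i-1}(M/a).
\]
An inductive proof therefore calls for a criterion under which such a sum of pure $O$-sequences is again pure. Given $h=(1,h_1,\dots,h_e)$ and $h'=(1,h'_1,\dots,h'_{e-1})$, their \emph{shifted sum} is
\[
h''=(1,\ h_1+1,\ h_2+h'_1,\ \dots,\ h_e+h'_{e-1}).
\]
Write $\Delta h_i=h_i-h_{i-1}$. We call the pair $(h,h')$ \emph{admissible} if both sequences are pure $O$-sequences and
\begin{equation}\label{eq:adm}
\Delta h'_i\le \Delta h_i\quad (1\le i\le\lceil e/2\rceil),\qquad\qquad h'_i\le h_i\quad (1\le i\le e-1).
\end{equation}

\begin{conjecture}[H\`a--Stokes--Zanello \cite{HSZ}]
The shifted sum of an admissible pair is a pure $O$-sequence.
\end{conjecture}

They proved this for $e\le3$ and deduced Stanley's conjecture in rank three.

\subsection{Main results}
Our first result shows that this range cannot be extended, and that the failure is by a constant factor.

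\begin{mainthm}\label{thm:A}
The H\`a--Stokes--Zanello conjecture is false in every socle degree $e\ge4$. More precisely, for every $e\ge 4$ and $\varepsilon>0$ there is an admissible pair whose shifted sum $h''$ has the following property. Every pure $O$-sequence $g$ of socle degree $e$ that agrees with $h''$ in degrees $1$, $2$ and $e-1$ satisfies
\[
g_e<\left(\tfrac12+\varepsilon\right)h''_e.
\]
\end{mainthm}

The pairs in Theorem~\ref{thm:A} use many variables. One might hope to rescue the conjecture by requiring both summands to come from matroids, as they do in the intended application. The next result rules this out.

\begin{mainthm}\label{thm:B}
Let $e\ge5$, and let $h$ and $h'$ be the coefficient sequences of
\[
(1+t)^e\qquad\text{and}\qquad(1+t+t^2)(1+t+\dots+t^{e-3}).
\]
Both are $h$-vectors of graphic matroids, and the pair $(h,h')$ is admissible. Its shifted sum is not a pure $O$-sequence.
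\end{mainthm}

The smallest case has $h=(1,5,10,10,5,1)$, $h'=(1,2,3,2,1)$ and $h''=(1,6,12,13,7,2)$.

The argument of \cite{HSZ} is closely tied to the \emph{Interval Conjecture} of \cite{BMMNZ}. This asserts that if two pure $O$-sequences differ in a single entry, then every intermediate value of that entry also gives a pure $O$-sequence. It is proved in \cite{BMMNZ} for socle degree at most three. Here too, degree three is the limit.

\begin{mainthm}\label{thm:C}
The sequence $(1,17,a,560,140)$ is a pure $O$-sequence for $a=123$ and $a=125$, but not for $a=124$.
\end{mainthm}

A different approach seeks the order ideal inside a shelling. The bases of a shelled matroid are partially ordered by inclusion of their restriction sets. Heaton and Samper conjectured that every matroid has a shelling, of a particular geometric kind, for which this poset is the divisibility poset of a pure order ideal \cite[Conjecture~2]{HS}. We show that no shelling of any kind need have this property.

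\begin{mainthm}\label{thm:D}
Let $r\ge3$ and $n\ge2r+1$. For no shelling of the uniform matroid $U_{r,n}$ is the poset of restriction sets isomorphic to the divisibility poset of an order ideal.
\end{mainthm}

None of these results gives a counterexample to Stanley's conjecture. In particular, we do not claim that the pairs above are the deletion and the contraction of a common matroid.

\subsection{Previous work}
Stanley's conjecture is known for cographic matroids \cite{Mer01}, in rank three \cite{HSZ}, in rank four \cite{KS}, and for matroids of Cohen--Macaulay type at most five \cite{CKV}. Oh gives a recent account of these and other cases \cite{Oh}. We are not aware of any earlier result on the shifted sum conjecture beyond socle degree three.

The obstruction behind Theorem~\ref{thm:A} combines Hausel's injectivity theorem for monomial level algebras \cite{Hau05} with Macaulay's growth bound. Passing to a quotient by a Lefschetz element in order to apply Macaulay's bound is a classical device, which Hausel also uses. We apply it to a power of the Lefschetz element, at the top end of the sequence.

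The Interval Conjecture was first disproved by Constantinescu and Varbaro, with an example of socle degree six found by computer enumeration \cite{CV}. Theorem~\ref{thm:C} lowers the degree to the optimal value. Pastine and Zanello showed that the interval property fails for $f$-vectors of pure simplicial complexes \cite{PZ}. Our example is also simplicial, with its last two entries chosen so that every order ideal realizing it must be squarefree.

The shelling approach goes back to Dall, who proved Stanley's conjecture for matroids whose internal order is a pure order ideal \cite{Dal17}.

\section{A Lefschetz inequality and shifted sums}

We prove Theorem~\ref{thm:A}. The section has two ingredients: an inequality valid for all pure $O$-sequences, and a family of admissible pairs whose shifted sums violate it.

\subsection{Conventions on Macaulay's bound}
Fix $d\ge1$. Each positive integer $m$ has a unique expansion
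\[
m=\binom{k_d}{d}+\binom{k_{d-1}}{d-1}+\dots+\binom{k_j}{j},\qquad k_d>\dots>k_j\ge j\ge1.
\]
Set $m^{\langle d\rangle}=\sum_{i=j}^d\binom{k_i+1}{i+1}$ and $0^{\langle d\rangle}=0$. This is a nondecreasing function of $m$. Macaulay's theorem states that every standard graded algebra $B$ over a field satisfies
\[
\dim B_{d+1}\le(\dim B_d)^{\langle d\rangle};
\]
see \cite[Section~4.2]{BH}. If $p$ is the least positive integer with $m\le\binom{p+d-1}{d}$, then $m^{\langle d\rangle}\le\binom{p+d}{d+1}$. Thus, for fixed $d$,
\begin{equation}\label{eq:growth}
m^{\langle d\rangle}=O\big(m^{(d+1)/d}\big).
\end{equation}

\subsection{The inequality}
Let $\cO$ be a pure order ideal of socle degree $e\ge3$, and let $x_1,\dots,x_n$ be the variables that belong to $\cO$. Let $A$ be the quotient of $\mathbb Q[x_1,\dots,x_n]$ by the ideal spanned by the monomials outside $\cO$. The elements of $\cO$ form a basis of $A$. Put $\ell=x_1+\dots+x_n$.

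The following is a case of Hausel's theorem \cite{Hau05}. We include a direct proof.

\begin{lemma}\label{lem:inj}
Multiplication by $\ell^{e-2}$ is an injective map $A_1\to A_{e-1}$.
\end{lemma}

\begin{proof}
Suppose that $v=\sum_j c_jx_j$ satisfies $\ell^{e-2}v=0$. For $x^b\in\cO$ of degree $e-1$, the coefficient of $x^b$ in $\ell^{e-2}v$ is
\[
\frac{(e-2)!}{b_1!\cdots b_n!}\sum_j b_jc_j,
\]
so $\sum_jb_jc_j=0$. Let $x^a$ be a maximal monomial of $\cO$, and set $\sigma=\sum_ja_jc_j$. Taking $x^b=x^a/x_i$ gives $c_i=\sigma$ whenever $a_i>0$. Multiplying by $a_i$ and summing over $i$ yields $\sigma=e\sigma$, so $\sigma=0$. Hence $c_i=0$ for every variable dividing $x^a$. Every variable divides some maximal monomial, so $v=0$.
\end{proof}

\begin{proposition}\label{prop:ineq}
Every pure $O$-sequence $g$ of socle degree $e\ge3$ satisfies
\[
g_e-g_2\le(g_{e-1}-g_1)^{\langle e-1\rangle}.
\]
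\end{proposition}

\begin{proof}
Take $A$ as above with Hilbert function $g$, and let $B=A/(\ell^{e-2})$. Lemma~\ref{lem:inj} gives $\dim B_{e-1}=g_{e-1}-g_1$. Since $B_e=A_e/\ell^{e-2}A_2$, we have $\dim B_e\ge g_e-g_2$. Now apply Macaulay's theorem to $B$.
\end{proof}

\subsection{The admissible pairs}
The union of pure order ideals of the same socle degree in disjoint sets of variables is pure, and their sequences add in every positive degree. In particular, adjoining the powers of a new variable increases every $h_i$ with $i\geq 1$ by one. This makes the second condition in \eqref{eq:adm} easy to satisfy, while changing neither side of Proposition~\ref{prop:ineq}. We begin with an explicit instance.

\begin{example}\label{ex:four}
Let $e=4$. Take the order ideal generated by $130$ monomials of the form $x^4$ and $45$ monomials of the form $x^2y^2$, all in disjoint sets of variables. Take also the set of all monomials of degree at most three in ten variables. Their sequences are
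\[
h=(1,220,265,220,175),\qquad h'=(1,10,55,220).
\]
We have $(\Delta h_1,\Delta h_2)=(219,45)$ and $(\Delta h'_1,\Delta h'_2)=(9,45)$, so the pair is admissible. Its shifted sum is
\[
h''=(1,221,275,275,395).
\]
Here $h''_3-h''_1=54=\binom73+\binom62+\binom41$, and
\[
54^{\langle3\rangle}=\binom84+\binom73+\binom52=115<120=h''_4-h''_2.
\]
By Proposition~\ref{prop:ineq}, $h''$ is not a pure $O$-sequence.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $e\ge4$ and put $c=\lceil e/2\rceil$, so that $c\le e-2$. For $r\ge2$, let $h'$ count all monomials of degree at most $e-1$ in $r$ variables. Then
\[
h'_i=\binom{r+i-1}{i},\qquad\Delta h'_i=\binom{r+i-2}{i},
\]
and both quantities are nondecreasing in $i$. Set
\[
N=h'_{e-1},\qquad k=\Delta h'_c.
\]
In disjoint sets of variables, take $N$ copies of $\{1,x,\dots,x^e\}$ and $k$ copies of the set of all monomials of degree at most $e$ in two variables. Their union is pure, with sequence
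\[
h_i=N+(i+1)k\qquad(1\le i\le e).
\]
We have $\Delta h_1=N+2k-1\ge k$ and $\Delta h_i=k$ for $2\le i\le e$. Hence $\Delta h'_i\le k\le\Delta h_i$ for $1\le i\le c$. Moreover $h'_i\le N\le h_i$ for $1\le i\le e-1$. The pair is therefore admissible.

Now let $r\to\infty$. Then $N\sim r^{e-1}/(e-1)!$, while $k$ and $h'_{e-2}$ are $O(r^{e-2})$. It follows that
\begin{align*}
h''_2&=N+3k+r=N+o(N),\\
h''_e&=2N+(e+1)k=2N+o(N),\\
h''_{e-1}-h''_1&=(e-2)k+h'_{e-2}-1=O(r^{e-2}).
\end{align*}
By \eqref{eq:growth},
\[
(h''_{e-1}-h''_1)^{\langle e-1\rangle}=O\big(r^{\,e(e-2)/(e-1)}\big)=O\big(r^{\,e-1-\frac1{e-1}}\big)=o(N).
\]
Let $g$ be a pure $O$-sequence of socle degree $e$ agreeing with $h''$ in degrees $1$, $2$ and $e-1$. Proposition~\ref{prop:ineq} gives $g_e\le N+o(N)$, with an error term independent of $g$. This is less than $(\frac12+\varepsilon)h''_e$ for large $r$. Taking $\varepsilon\le\frac12$ shows that $h''$ itself is not pure.
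\end{proof}

\section{Summands coming from matroids}

In this section the shifted sum has last entry $2$, so an order ideal realizing it would have only two maximal monomials.

\subsection{Counting divisors}
For a monomial $m$, let $d_i(m)$ be its number of divisors of degree $i$. Suppose that $m$ has degree $e$ and involves $s$ variables, of which $q$ occur with exponent at least two. Then
\begin{equation}\label{eq:div}
d_1(m)=d_{e-1}(m)=s,\qquad d_2(m)=\binom s2+q,\qquad q\le\min(s,e-s).
\end{equation}
The order ideal generated by $m_1$ and $m_2$ has
\begin{equation}\label{eq:ie}
d_i(m_1)+d_i(m_2)-d_i(\gcd(m_1,m_2))
\end{equation}
monomials of degree $i$.

\subsection{Proof of Theorem~\ref{thm:B}}
The sequences $h$ and $h'$ count the divisors of $x_1\cdots x_e$ and of $x^2y^{e-3}$, so they are pure. A cycle with $a+1$ edges has $h$-polynomial $1+t+\dots+t^a$, and $h$-polynomials multiply under direct sums. Thus $h$ comes from $e$ disjoint cycles of length two, and $h'$ comes from two disjoint cycles of lengths $3$ and $e-2$.

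We have $h'=(1,2,3,\dots,3,2,1)$, so $h'_i\le3\le\binom ei=h_i$ for $1\le i\le e-1$. For $i=1,2$ we have $\Delta h'_i=1\le\Delta h_i$. For $3\le i\le\lceil e/2\rceil$ we have $\Delta h'_i\le0\le\Delta h_i$. The pair is admissible, and its shifted sum satisfies
\[
h''_1=e+1,\quad h''_2=\binom e2+2,\quad h''_3=\binom e3+3,\quad h''_{e-1}=e+2,\quad h''_e=2.
\]

Suppose that $h''$ is the sequence of the order ideal generated by distinct monomials $m_1,m_2$ of degree $e$. Let $s_j$ and $q_j$ be the numbers in \eqref{eq:div} for $m_j$, with $s_1\ge s_2$. Let $p$ be the number of variables common to $m_1$ and $m_2$. Put $\delta=1$ if their greatest common divisor has degree $e-1$, and $\delta=0$ otherwise. Formula \eqref{eq:ie} in degrees $1$ and $e-1$ reads
\[
s_1+s_2-p=e+1,\qquad s_1+s_2-\delta=e+2.
\]
If $\delta=1$, then $p=2$ and each $m_j$ involves at most three variables. This gives $e+3=s_1+s_2\le6$, which is false. Hence $\delta=0$, $p=1$ and $s_1+s_2=e+2$.

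First suppose that $s_1=e$. Then $m_1$ is squarefree, $s_2=2$, and the greatest common divisor is a single variable. Formula \eqref{eq:ie} in degree two gives $d_2(m_2)=2$, so $m_2$ has exponents $(e-1,1)$. Therefore $d_3(m_2)=2$, and the order ideal has $\binom e3+2$ monomials of degree three. This is a contradiction.

Otherwise $3\le s_2\le s_1\le e-1$. By convexity, $\binom{s_1}2+\binom{s_2}2\le\binom{e-1}2+3$, with equality only for $(s_1,s_2)=(e-1,3)$. Also $q_1+q_2\le(e-s_1)+(e-s_2)=e-2$. Consequently
\[
h''_2\le\binom{e-1}2+3+(e-2)=\binom e2+2.
\]
Since equality holds, we get $s_1=e-1$, $s_2=3$ and $q_2=e-3$. As $q_2\le3$, we have $e\in\{5,6\}$. The monomial $m_1$ has exponents $(2,1,\dots,1)$, and $m_2$ has exponents $(2,2,1)$ or $(2,2,2)$ respectively. For $e=5$ this gives
\[
d_3(m_1)+d_3(m_2)=7+5<13=h''_3,
\]
and for $e=6$ it gives
\[
d_3(m_1)+d_3(m_2)=14+7<23=h''_3.
\]
Both contradict \eqref{eq:ie}. \qed

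\section{Quadruple systems and intervals}

\subsection{Reduction to packings}
A \emph{packing} is a family of four-element sets, called \emph{blocks}, no two of which contain a common triple. A set is \emph{covered} if it lies in a block.

\begin{lemma}\label{lem:pack}
The sequence $(1,n,a,4b,b)$, with $b\geq1$, is a pure $O$-sequence if and only if there is a packing with $b$ blocks that covers exactly $n$ points and $a$ pairs.
\end{lemma}

\begin{proof}
A monomial of degree four has one cubic divisor for each variable that it involves. So $b$ such monomials have $4b$ distinct cubic divisors precisely when all of them are squarefree and no two share a cubic divisor. Their linear and quadratic divisors are then the covered points and pairs.
\end{proof}

We also need an elementary fact about graphs. A \emph{star} is a graph in which some vertex lies on every edge.

\begin{lemma}\label{lem:star}
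A simple graph with $12$ edges that is not a star has at least $9$ pairs of disjoint edges.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of maximum degree $D$, so that $D\le11$. Each of the $12-D$ edges avoiding $v$ meets at most two of the edges through $v$. If $D\ge3$, this gives at least $(12-D)(D-2)\ge9$ disjoint pairs. If $D\le2$, then any one edge meets at most two others, and so is disjoint from at least nine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The $140$ affine planes of $\mathbb F_2^4$ form a packing on $16$ points. It covers all $120$ pairs, and each pair lies in seven blocks. Let $\infty$ be a new point.

Replace one block $\{p,q,r,s\}$ by $\{p,q,r,\infty\}$. The result is a packing that covers all the old pairs and three new ones. This realizes $a=123$.

Next choose two blocks $\{p,q,r,s\}$ and $\{p,q',r',s'\}$ meeting only in $p$, such as two complementary linear subspaces. Replace them by $\{p,q,r,\infty\}$ and $\{p,q',r',\infty\}$. The result is again a packing. It covers all the old pairs and five new ones, which realizes $a=125$.

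Finally, suppose that a packing with $140$ blocks covers exactly $17$ points and $124$ pairs. Let $X$ be the graph of uncovered pairs, which has $\binom{17}2-124=12$ edges. Let $\nu$ be its number of pairs of disjoint edges, and $\tau$ its number of triangles. There are $66-\nu$ pairs of adjacent edges. By inclusion--exclusion, the number of triples containing no edge of $X$ is
\[
\binom{17}3-12\cdot15+(66-\nu)-\tau=566-\nu-\tau.
\]
The $560$ covered triples are among these, so $\nu\le6$. By Lemma~\ref{lem:star}, $X$ is a star. Its centre therefore lies in exactly $16-12=4$ covered pairs.

However, a point lying in exactly one block lies in exactly three covered pairs. A point lying in two or more blocks lies in at least five, since two blocks through it share at most one further point. This contradiction and Lemma~\ref{lem:pack} complete the proof. \qed

\section{Posets of restriction sets}

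Fix a shelling of the independence complex of a matroid, with first basis $B_0$. The \emph{restriction set} $R(B)$ of a basis $B$ is the unique minimal subset of $B$ that lies in no earlier basis. The intervals $[R(B),B]$ partition the independent sets \cite{Bjo92}. In particular, distinct bases have distinct restriction sets. Let $P$ be the set of restriction sets, ordered by inclusion.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The least element of $P$ is $R(B_0)=\varnothing$, and every other element contains a point outside $B_0$. For $i\notin B_0$, the set $\{i\}$ lies in an interval $[R(B),B]$ with $B\ne B_0$, and so $R(B)=\{i\}$. Thus the atoms of $P$ are exactly the $n-r$ singletons outside $B_0$.

Suppose that $m\mapsto R_m$ is an isomorphism from an order ideal $\cO$ onto $P$. Label the variables so that $R_{x_i}=\{i\}$. Cardinality strictly increases along chains of $P$, so $\deg m\le|R_m|\le r$. The poset $P$ has $\binom nr$ elements, which is the number of monomials of degree at most $r$ in $n-r$ variables. Hence $\cO$ consists of all such monomials. Each of them lies on a chain of length $r$, and therefore $|R_m|=\deg m$.

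The only atom below $x_i^2$ is $x_i$, so $R_{x_i^2}=\{i,b_i\}$ for some $b_i\in B_0$. Since $n-r>r$, there are $i\ne j$ with $b_i=b_j$. The sets $R_{x_i^2x_j}$ and $R_{x_ix_j^2}$ both have three elements, and both contain $\{i,j,b_i\}$. They are therefore equal, which is impossible.
\end{proof}

\section{Questions}

We close with two questions that our examples leave unanswered.

The pairs in Theorem~\ref{thm:A} exploit the fact that \eqref{eq:adm} compares first differences only in the first half of the sequences. The pairs in Theorem~\ref{thm:B} also violate the comparison in the second half.

\begin{question}
Suppose that $h$ and $h'$ are pure $O$-sequences with $\Delta h'_i\le\Delta h_i$ for all $1\le i\le e-1$. Is their shifted sum pure?
\end{question}

Even a positive answer would not apply directly to matroids, since the deletion and contraction of a matroid need not satisfy this hypothesis.

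Theorem~\ref{thm:C} identifies the least socle degree in which the Interval Conjecture fails, but it uses seventeen variables. The example of \cite{CV} uses four.

\begin{question}
Does the Interval Conjecture hold for pure $O$-sequences in three variables?
\end{question}

\end{document}
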